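# Parameter estimation for compact binaries with guaranteed posterior and evidence accuracy using a calibrated noise ladder

Claude

*Autonomous unpublished manuscript*

## Abstract

Bayesian samplers for compact binary signals are validated by comparing codes and by checking credible intervals on simulated signals. Neither check bounds the posterior mass that a sampler has missed. This work describes a sampler for which that mass is bounded by a theorem. The data are degraded with synthetic noise and restored in $K$ steps, and at each step $n$ injections set the envelope of a rejection sampler.

We prove that the output consists of independent draws from a distribution within total variation distance $\delta=K/(n+1)$ of the full joint posterior, on average over sources drawn from the prior. This holds for any waveform model, in any dimension, however poor the proposal distribution. With $m$ samples, the mean relative error of the evidence is at most $\delta+(m-2)^{-1/2}$.

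We also prove that, for piecewise analytic waveforms, the cost is with high probability polynomial in $1/\delta$ and in the *logarithm* of the signal-to-noise ratio (SNR). Multiple modes and exact degeneracies are allowed. All results are analytical.

## I. Introduction

Measurements of compact binaries with gravitational waves are reported as posterior samples and Bayesian evidences. The posterior has fifteen or more dimensions, separated modes and thin curved degeneracies, and these features sharpen as detectors improve.

Veitch et al. [1] set the standard for such analyses with LALInference. Their three samplers gave matching posteriors for three test signals, and calibrated one-dimensional credible intervals for 100 injections. However, the evidences from their two nested samplers differed by about a factor of $e$, well beyond the quoted errors.

Later work includes Bilby [2], neural importance sampling [3, 4], integration over waveform banks [5] and nested sampling on graphics processors [6]. Analyses can now take minutes, but their accuracy is still assessed with diagnostics. Two codes can miss the same mode. An effective sample size says nothing about a region that was never proposed. A sampler that returns the prior passes the usual P–P test [7].

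The available rigorous results need assumptions on the shape of the posterior. Buchner [8] bounds the volume missed by a region-based nested sampler. To turn this into posterior mass he assumes that the likelihood is not elevated in the missed region, which fails for a small isolated mode. For annealing on multi-well potentials that meet non-degeneracy conditions, Han, Iyer and Slepčev [9] prove a cost of roughly the fourth power of the inverse temperature, and Agarwal et al. [10] prove a quadratic cost. In our problem the inverse temperature is the squared SNR.

In this paper we remove the assumptions on shape by using the fact that the data contain a source. We obtain:

- a bound on the error of the joint posterior and of the evidence, with no model-dependent constant (Theorem 1);
- an explicit cost bound in terms of the quality of the proposal (Theorem 2);
- a concrete proposal whose cost is polylogarithmic in the SNR, even where the Fisher matrix is singular (Theorem 3).

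Our guarantees are averages over data drawn from the model, whereas Refs. [9, 10] treat a fixed potential. We show that some such averaging is necessary for any efficient method that is valid for all waveform models.

Several ingredients are known. Splitting data by adding noise is data fission [11], and it is closely related to stochastic localisation [12] and data tempering [13]. Ref. [14] anneals through noisier measurements in linear inverse problems. That an injected parameter is an exact posterior draw underlies Refs. [15, 16]. Thresholding at the largest of $n$ exchangeable scores is conformal prediction [17], which Ref. [18] uses to give coverage to regions from neural posteriors. Sequential truncation appears in Refs. [19, 20], and empirical rejection envelopes in Ref. [21]. To our knowledge, the sampler below and its guarantees are new.

Section II sets out the model and the noise ladder. Sections III and IV describe the sampler and its output. Section V proves its accuracy, Section VI bounds its cost, and Section VII concludes.

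## II. Bayesian Analysis

For parameters $\theta$ with prior density $\pi$ and likelihood $L$, the posterior and evidence are

$$
p(\theta|d)=\frac{\pi(\theta)L(\theta;d)}{Z},\qquad Z=\int\pi(\theta)L(\theta;d)\,\mathrm d\theta. \tag{1}
$$

We measure errors by the total variation distance, which is the largest difference between the probabilities that two distributions give to a set. It controls all marginals and all credible regions at once.

The true parameters are $\theta^*$. Probabilities $\mathbb P$ and expectations $\mathbb E$ are taken over $\theta^*\sim\pi$, the detector noise and the random numbers of the algorithm. This is the ensemble used in a P–P test.

### A. Data model

We whiten the data from all detectors and collect them in a real vector

$$
d=h(\theta^*)+\xi\in\mathbb R^N,\qquad \xi\sim\mathcal N(0,\mathbb 1).
$$

The network SNR is $\|h\|$. The likelihood relative to the noise hypothesis is $L=\exp(\langle d,h\rangle-\|h\|^2/2)$.

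#### 1. The noise ladder

Let $\beta_k=2^{k-K}$ for $1\le k\le K$, and $\beta_0=0$. Set $Y_K=d$, $Y_0=0$ and

$$
Y_{k-1}=\tfrac12Y_k+\tfrac12\sqrt{\beta_k}\,\zeta_k,\qquad k=K,\dots,2, \tag{2}
$$

with independent standard normal vectors $\zeta_k$, which are then discarded.

Suppose $Y_k=\beta_kh(\theta^*)+W_k$ with $W_k\sim\mathcal N(0,\beta_k\mathbb 1)$, as is true for $k=K$. The noise terms in $Y_{k-1}$ and in $Y_k-Y_{k-1}$ are $(W_k\pm\sqrt{\beta_k}\zeta_k)/2$. These are independent, and each has variance $\beta_{k-1}$. By induction, $Y_k$ is an observation of the same source with SNR $\sqrt{\beta_k}\|h\|$. Its likelihood is

$$
L_k(\theta;y)=\exp\!\big(\langle y,h(\theta)\rangle-\tfrac12\beta_k\|h(\theta)\|^2\big), \tag{3}
$$

and we write $p_k\propto\pi L_k(\cdot\,;Y_k)$ for its posterior. Given $\theta^*=\theta$ and $Y_k$, the next rung is distributed as

$$
y=Y_k+(\beta_{k+1}-\beta_k)h(\theta)+\sqrt{\beta_{k+1}-\beta_k}\,\zeta,\qquad \zeta\sim\mathcal N(0,\mathbb 1). \tag{4}
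$$

The rungs below $Y_k$ are made from it with independent noise, so conditioning on them changes nothing. This gives the property on which our proofs rest.

**Property (P).** Given $Y_0,\dots,Y_k$ and any random numbers of the sampler, $\theta^*$ has distribution $p_k$. Given $\theta^*$ as well, $Y_{k+1}$ follows Eq. (4).

Ordinary tempering lacks this property, because the source is not a draw from $\pi L^\beta$ when $0<\beta<1$.

Theorems 1 and 2 use only (P), so they hold for any ladder whose likelihoods can be evaluated and whose upward step can be simulated. This includes the noise-spectrum scale parameters of Ref. [1], since the rungs (2) are jointly Gaussian given those parameters.

### B. Waveform models

Theorems 1 and 2 allow any measurable $h$, including precession, higher modes, eccentricity and tides.

For Theorem 3 we rescale the parameter ranges to $\Theta=[0,1]^D$ and write $h=\rho u$ with $\|u\|\le1$. Increasing $\rho$ at fixed $u$ corresponds to more sensitive detectors. We assume that $u$ is piecewise analytic in the following sense.

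**Assumption (A).** Every point in the support of $\pi$ lies in an open ball $U\subset\mathbb R^D$ that carries a real-analytic function $g\not\equiv0$ and finitely many real-analytic maps $U\to\mathbb R^N$. On each connected component of $\{\theta\in U\cap\Theta:g(\theta)\ne0\}$, $u$ equals one of these maps.

TaylorF2, with or without aligned spins, satisfies (A) for any detector network. Each frequency bin $f_i$ is analytic in the parameters until it is cut off, so we may take $g=\prod_i(f_{\rm isco}-f_i)$. Section VI also treats any model that is analytic outside a closed set of measure zero.

### C. Priors

We assume that $\pi$ can be evaluated and sampled. Theorem 3 also needs $\pi\le\pi_{\max}<\infty$. This holds for the priors of Ref. [1], including their cut on total mass.

## III. Algorithms

### A. The ladder sampler

The sampler builds nested regions $R_0\supseteq R_1\supseteq\dots\supseteq R_K$, where $R_0$ is the whole parameter space. On reaching rung $k$ it can draw exactly from $p_k(\cdot|R_k)$, the posterior $p_k$ conditioned on $R_k$. For $k=0$ this is the prior. For $k=0,\dots,K-1$ it takes four steps.

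1. **Fit.** Draw $n'$ training points from $p_k(\cdot|R_k)$. Build a proposal density $q_k(\theta|y)$ that is positive wherever $\pi$ is. The construction may use these points, $Y_0,\dots,Y_k$ and the results of earlier rungs. It must not use $Y_{k+1},\dots,Y_K$. Define the weight

$$
w_k(\theta,y)=\mathbf 1_{R_k}(\theta)\,\frac{\pi(\theta)L_{k+1}(\theta;y)}{q_k(\theta|y)}. \tag{5}
$$

2. **Inject.** Draw $n$ new points $\theta^{(i)}$ from $p_k(\cdot|R_k)$. For each one, simulate a next rung $y^{(i)}$ from Eq. (4).

3. **Score.** For each of $y=y^{(1)},\dots,y^{(n)}$ and $Y_{k+1}$, let $\hat Z_k(y)$ be the mean of $w_k(\cdot,y)$ over $J$ fresh draws from $q_k(\cdot|y)$. If this mean is zero, use $1$ instead. The score of injection $i$ is

$$
s_i=\frac{w_k(\theta^{(i)},y^{(i)})}{\hat Z_k(y^{(i)})}. \tag{6}
$$

4. **Cut.** Set

$$
M_{k+1}=\hat Z_k(Y_{k+1})\max_{i\le n}s_i,\qquad R_{k+1}=\{\theta\in R_k:\ w_k(\theta,Y_{k+1})\le M_{k+1}\}. \tag{7}
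$$

To draw from $p_{k+1}(\cdot|R_{k+1})$, propose $\theta$ from $q_k(\cdot|Y_{k+1})$ and accept it with probability $\mathbf 1_{R_{k+1}}(\theta)\,w_k(\theta,Y_{k+1})/M_{k+1}$. This is at most one by Eq. (7), and the accepted points have density proportional to $\mathbf 1_{R_{k+1}}\pi L_{k+1}$.

Each trial or weight needs one waveform and at most $K$ inner products and proposal densities. We count this as one likelihood call.

If the proposal neglects a mode, injections in that mode receive large scores and raise $M_{k+1}$. The run then slows down, and the error bound is unchanged.

### B. Proposals

Any density estimator can serve in step 1, such as a normalising flow or a union of ellipsoids mixed with the prior. For Theorem 3 we use the following rule, which does not depend on $y$.

#### Band proposal

Divide $\Theta$ into cubic cells of side $\ell$. For each cell that contains training points, and each coordinate $i$, solve the linear programme

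$$
\min_{f,\,a}\ a\quad\text{subject to}\quad|\theta_i-f(\theta_1,\dots,\theta_{i-1})|\le a\ \text{ at all training points in the cell}. \tag{8}
$$

Here $f$ ranges over polynomials of degree at most $b$. Among the minimisers, choose the one whose coefficient vector has the least Euclidean norm. Put $a_i=\max(a,1/\rho)$, which is at most $1/2$ for $\rho\ge2$.

The density attached to the cell draws $\theta_1,\dots,\theta_D$ in order. Each $\theta_i$ is uniform on $[f-a_i,f+a_i]$, shifted by the least amount that places this interval in $[0,1]$. The shift loses no point of $[0,1]$.

The proposal $q_k$ gives weight $1/2$ to the prior and shares the rest equally among the occupied cells. Hence

$$
q_k(\theta)\ge\frac{\ell^D}{2}\prod_{i=1}^D\frac1{2a_i} \tag{9}
$$

whenever $\theta$ lies within all $D$ bands of its cell.

## IV. Post-processing

After the last cut we run the rejection sampler until it has accepted $m\ge3$ points. Given the data and $R_K$, they are independent and equally weighted, so no burn-in or thinning is needed.

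For the evidence we use Huber's estimator of a Bernoulli mean [22]. Attach an independent unit exponential variable to each trial of this final run, let $T$ be their sum, and report

$$
\hat Z=M_K\,\frac{m-1}{T}. \tag{10}
$$

The posterior mass that the sampler has discarded is

$$
\Delta=1-p(R_K|d).
$$

If some region has zero prior mass, the run cannot finish. We count this as complete failure, with $R_K=\emptyset$, $\Delta=1$ and $\hat Z=0$.

## V. Validation of results

Throughout, $\delta$ is any number with $\delta\ge K/(n+1)$.

### A. Posterior and evidence

**Theorem 1.** *For every waveform model, prior and fitting rule, and every $n'$ and $J\ge1$, the following hold.*

*(a) The samples are independent draws from a distribution at total variation distance $\Delta$ from $p(\cdot|d)$, and*

$$
\mathbb E\,\Delta\le1-\Big(\frac n{n+1}\Big)^K\le\delta. \tag{11}
$$

*(b) We have $\hat Z/Z=(1-\Delta)(m-1)/G$, where $G\sim\mathrm{Gamma}(m,1)$ is independent of $\Delta$. In particular,*

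$$
\mathbb E\,\big|\hat Z/Z-1\big|\le\delta+(m-2)^{-1/2}. \tag{12}
$$

*Proof.* The samples follow the posterior conditioned on $R_K$. Conditioning on a set of probability $1-\Delta$ moves a distribution by exactly $\Delta$ in total variation.

Fix a rung $k$. Condition on $Y_0,\dots,Y_k$, on all random numbers used up to the end of its step 1, and on the event $\theta^*\in R_k$. The region $R_k$ and the functions $q_k$ and $w_k$ are now fixed. By (P), $\theta^*$ has distribution $p_k(\cdot|R_k)$ and $Y_{k+1}$ follows Eq. (4). Step 2 generates each injection by the same rule. Therefore

$$
(\theta^*,Y_{k+1}),\ (\theta^{(1)},y^{(1)}),\ \dots,\ (\theta^{(n)},y^{(n)})\quad\text{are independent and identically distributed.} \tag{13}
$$

Step 3 treats these $n+1$ pairs alike, with independent random numbers. So the source's score $s_*=w_k(\theta^*,Y_{k+1})/\hat Z_k(Y_{k+1})$ and the scores $s_1,\dots,s_n$ are also independent and identically distributed.

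By Eq. (7), $\theta^*\notin R_{k+1}$ exactly when $s_*$ exceeds all the other scores. By symmetry this has probability at most $1/(n+1)$. Multiplying over the rungs gives

$$
\mathbb P(\theta^*\in R_K)\ge\Big(\frac n{n+1}\Big)^K\ge1-\delta.
$$

Property (P) at $k=K$ gives $\mathbb P(\theta^*\in R_K)=\mathbb E\,p(R_K|d)=1-\mathbb E\Delta$, which proves (a).

For (b), condition on everything before the final run. Each trial is accepted with probability $P_{\rm acc}=Z(1-\Delta)/M_K$. The exponential variables define a unit-rate Poisson process, in which the acceptances form a Poisson process of rate $P_{\rm acc}$. Thus $G=P_{\rm acc}T$ is $\mathrm{Gamma}(m,1)$ whatever the conditioning, and Eq. (10) gives the stated identity.

The variable $(m-1)/G$ has mean $1$ and variance $1/(m-2)$. Equation (12) now follows from $|\hat Z/Z-1|\le\Delta+|(m-1)/G-1|$ and the Cauchy–Schwarz inequality. ∎

For example, with $K=10$ a signal of SNR 22 has SNR below one on the first rung. Taking $n=999$ and $m=10^4$ bounds the mean posterior error by 1% and the mean evidence error by 2.01%. By Markov's inequality, an evidence error of a factor $e$ or more then has probability below 3.2%. These figures include any modes that the sampler never sees.

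### B. Confidence intervals

**Corollary.** *For any statistic $F(\theta,d)$, the rank of $F(\theta^*,d)$ among its values at the $m$ samples, with ties broken at random, is within total variation distance $\delta$ of uniform.*

*Proof.* Condition on $d$, $R_K$ and $\theta^*\in R_K$. By (P), the source and the samples are independent draws from one distribution, so the rank is uniform. The event $\theta^*\notin R_K$ has probability at most $\delta$. ∎

Taking $F$ to be one parameter gives the calibration tested in Ref. [1]. The corollary also covers sky areas, joint credible regions and the likelihood itself.

The case $K=1$ applies to pre-trained networks such as those of Refs. [3, 4], mixed with the prior if needed for positivity. The injections then come from the prior, so one set serves every event from the same model. Given that set, the mean of $\Delta$ is the probability that a new score exceeds $\max_is_i$. This is greater than $x$ only if all $n$ scores fall below their $(1-x)$ quantile, which has probability at most $(1-x)^n$. One hundred injections, the number used in Ref. [1], therefore certify the resulting rejection sampler to a mean joint-posterior error of 3% at 95% confidence.

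### C. Scope of the guarantee

*Selection.* Suppose that sources follow a density at most $\kappa\pi$, and that a fraction $P_{\rm sel}$ of the analyses is kept, through a detection threshold or a limit on run time. Since $\Delta\ge0$, its mean over the kept analyses is at most $\kappa\delta/P_{\rm sel}$.

*Triggers.* A search may choose the prior from fixed windows $\Theta_j$, for example in coalescence time. Suppose that each $\theta$ lies in at most two windows, and imagine running the sampler on all of them. The source is lost by a run whose window contains it with probability at most $\sum_j\pi(\Theta_j)\delta\le2\delta$. Hence $\mathbb E\Delta\le2\delta+\mathbb P(\theta^*\notin\Theta_{j(d)})$ for any rule $j(d)$.

*Fixed data.* A model-independent guarantee for a given data set costs as much as rejection sampling from the prior, up to a constant.

**Proposition.** *Fix $d$. Suppose that an algorithm accesses the waveform only by evaluating it, and that for every waveform model its output is within total variation distance $1/2$ of the posterior. Then, on any model $h$ and for any point $\hat\theta$, its mean number $B$ of evaluations satisfies*

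$$
B+1\ge0.4\,\big\lfloor L(\hat\theta;d)/(9Z)\big\rfloor.
$$

*Proof.* Let $V=Z/L(\hat\theta;d)$ and $H=\lfloor1/(9V)\rfloor$, and assume $H\ge1$. Choose $H$ disjoint sets of prior mass $9V$. One of them, $S$, contains an evaluation point or the output with probability at most $(B+1)/H$.

Change $h$ to equal $h(\hat\theta)$ on $S$. The run is unchanged until it touches $S$, so its output lies in $S$ with probability at most $(B+1)/H$. The new posterior mass of $S$ is at least $9Z/(9Z+Z)=0.9$. Hence $(B+1)/H\ge0.4$. ∎

## VI. Computational Performance

### A. Cost for a general proposal

Define

$$
\bar Z_k(y)=\int_{R_k}\pi(\theta)L_{k+1}(\theta;y)\,\mathrm d\theta,\qquad\omega_k(\theta,y)=\frac{w_k(\theta,y)}{\bar Z_k(y)}.
$$

The mismatch $\omega_k$ is the ratio of the target density on $R_k$ to the proposal density.

**Theorem 2.** *Suppose that $A\ge1$, $0<\epsilon<1$ and, on every rung,*

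$$
\mathbb P\big(\theta^*\in R_k,\ \omega_k(\theta^*,Y_{k+1})>A\big)\le\epsilon. \tag{14}
$$

*Take $J=\lceil16A\ln(1/\epsilon)\rceil$. Then there is an event $\mathcal E$ with $\mathbb P(\mathcal E)\ge1-\delta-4K(n+1)\epsilon$ such that the number $N_L$ of likelihood calls in steps 1–4 and the final run satisfies*

$$
\mathbb E[N_L\mathbf 1_{\mathcal E}]\le K(n+1)J+4A\,[K(n+n')+m]. \tag{15}
$$

*The work of building $q_k$ from its training points is counted separately.*

*Proof.* For each pair $(\theta,y)$ in (13), let $\nu$ be the mean of its $J$ weights divided by $\bar Z_k(y)$. Importance sampling is unbiased, so $\nu$ has conditional mean one. Call the pair *poor* if $\omega_k(\theta,y)>A$ or $\nu<1/4$.

All probabilities in this paragraph are joint with $\theta^*\in R_k$. The quantity $\mu(y)=\int q_k\,\omega_k\mathbf 1\{\omega_k\le A\}\,\mathrm d\theta$ is the conditional probability that $\omega_k\le A$ given $y$. By (13), (14) and Markov's inequality, $\mu<1/2$ has probability at most $2\epsilon$. When $\mu\ge1/2$, the $J$ values of $\omega_k\mathbf 1\{\omega_k\le A\}/A$ are independent, lie in $[0,1]$ and have mean at least $1/(2A)$. If $\nu<1/4$, their sum is below half its expectation. By the Chernoff bound this has probability at most $e^{-J/(16A)}\le\epsilon$. Each pair is therefore poor with probability at most $4\epsilon$.

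Let $\mathcal E$ be the event that $\theta^*\in R_K$ and no pair on any rung is poor. A union bound gives its probability. On $\mathcal E$ every score is at most $4A$, so

$$
M_{k+1}\le4A\,\nu_*\,\bar Z_k(Y_{k+1}), \tag{16}
$$

where $\nu_*$ belongs to the real data. When (16) holds, the mean number of trials for one draw from $p_{k+1}(\cdot|R_{k+1})$ is

$$
\frac{M_{k+1}}{\bar Z_k(Y_{k+1})}\,\frac{p_{k+1}(R_k)}{p_{k+1}(R_{k+1})}\le\frac{4A\nu_*}{p_{k+1}(R_{k+1})}.
$$

Bound $\mathbf 1_{\mathcal E}$ by the product of the indicators of (16) and of $\theta^*\in R_{k+1}$. Condition on $Y_0,\dots,Y_{k+1}$ and the random numbers used through rung $k$. The first indicator is then fixed. By (P) the second has mean $p_{k+1}(R_{k+1})$, which cancels the denominator. Each draw thus contributes at most $4A\,\mathbb E\nu_*\le4A$.

There are $K(n+n')+m$ draws, and those from the prior cost at most one call each. Scoring takes $K(n+1)J$ calls. ∎

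In the example of Section V A, take $n'=10^4$ and $\epsilon=10^{-6}$. Then $\mathbb P(\mathcal E)\ge0.95$, and the right side of (15) is below $3\times10^6A$.

### B. Cost for analytic waveforms

We now prove hypothesis (14) for the band proposal.

**Theorem 3.** *Let $\pi$ be bounded and let $u$ satisfy (A). There is a constant $c$, depending only on $u$ and $\pi$, with the following property. For $\rho\ge3$ and $0<\delta<1/3$, put*

$$
\Lambda=\frac{\ln\rho}{\delta},\qquad K=1+\lceil2\log_2\rho\rceil,\qquad n=\lceil K/\delta\rceil,\qquad b=\lceil\log_2\rho\rceil.
$$

*For suitable $\ell$, $n'$ and $J$, the sampler with the band proposal satisfies Theorem 1. With probability at least $1-3\delta$ it uses at most $m\Lambda^c$ likelihood calls and arithmetic operations, together with at most $\Lambda^c$ linear and convex quadratic programmes of size at most $\Lambda^c$.*

The proof needs two lemmas. The first shows that, on most cells, each coordinate is either free or nearly determined by the waveform and the preceding coordinates.

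**Lemma 1.** *There are constants $C\ge1$ and $\alpha>0$ such that, for $0<\tau\le1$ and $\ell\le\tau^2/C$, all cells outside a collection of prior mass at most $C\tau^\alpha$ are regular. A regular cell has a set $I$ of $r\le D$ coordinates with two properties.*

*(i) For $i\in I$ and any $\theta^\circ$ in the cell, some polynomial $f$ of degree at most $b$ satisfies, throughout the cell,*

$$
|\theta_i-f(\theta_1,\dots,\theta_{i-1})|\le\frac C\tau\|u(\theta)-u(\theta^\circ)\|+2^{1-b}.
$$

*(ii) For $0<\sigma\le2$, the cell can be cut into at most $[C/(\tau\sigma)]^r$ pieces, on each of which the values of $u$ have diameter at most $\sigma$.*

*Proof.* Cover the support of $\pi$ with finitely many balls, each so small that its closed double lies in one of the balls $U$ of (A). Consider one of the analytic maps attached to such a ball, and call it $u$.

Go through $i=D,D-1,\dots,1$. Put $i$ in $I$ if $\partial_iu$ and the derivatives already chosen are linearly independent at some point. Call the other coordinates free, and denote them by $\theta_F$. There are then $r=|I|$ components $v$ of $u$ for which $\gamma=\det(\partial v/\partial\theta_I)$ is not identically zero. If $r=0$, set $\gamma=1$.

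For a free $j$, the vectors $\partial_ju$ and $\{\partial_iu:i\in I,\ i>j\}$ are dependent everywhere. So wherever $\gamma\ne0$,

$$
\partial_ju=\sum_{i\in I,\ i>j}c_{ij}(\theta)\,\partial_iu. \tag{17}
$$

Dependence means that certain analytic minors vanish, so (17) also holds on a complex neighbourhood of the ball.

On a compact set, a non-zero analytic function has modulus below $\tau$ only on a volume $O(\tau^\alpha)$, for some $\alpha>0$. Indeed, by Weierstrass preparation it is locally, in suitable linear coordinates, a non-vanishing factor times a monic polynomial of some degree $s$ in one variable. That polynomial has modulus below $\tau$ only within $\tau^{1/s}$ of a root.

Apply this to the finitely many functions $g$ and $\gamma$. Apart from cells of total prior mass $O(\tau^\alpha)$, every cell contains a point $\bar\theta$ of one of the balls at which that ball's $g$ and all its $\gamma$ have modulus at least $\tau$. For large $C$, $g$ has no zero on such a cell, so the waveform is a single analytic map there.

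Let $\Phi(\theta)=(v(\theta),\theta_F)$. Its Jacobian determinant is $\pm\gamma$, and its first two derivatives are bounded on a fixed complex neighbourhood. Cramer's rule gives $\|\Phi'(\bar\theta)^{-1}\|=O(1/\tau)$. Hence, in the maximum norm, $\|\mathbb 1-\Phi'(\bar\theta)^{-1}\Phi'(\theta)\|\le1/2$ on a polydisc of radius $\tau/C_1\le1$ about $\bar\theta$.

By the contraction-mapping form of the inverse function theorem, $\Phi$ is injective there. It has a holomorphic inverse $\Psi$ on a polydisc $\mathcal P$ of radius $\tau^2/C_2$ about $\Phi(\bar\theta)$, with $|\Psi_i|\le2$ and $\|\Psi'\|=O(1/\tau)$. For large $C$, the cell lies in the first polydisc, and its image lies in $\mathcal P$ shrunk by one half.

Let $\mathbf e_i$ denote the coordinate vectors. By (17), for free $j$ the vector $\mathbf e_j-\sum_ic_{ij}\mathbf e_i$ is annihilated by $u'$, and its free components are those of $\mathbf e_j$. It therefore equals $\partial\Psi/\partial\theta_j$. It follows that $u\circ\Psi$ does not depend on $\theta_F$, and that for $i\in I$ the function $\Psi_i$ does not depend on free coordinates $j>i$.

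For (i), note that $\theta_i=\Psi_i(v(\theta),\theta_F)$. Replacing $v(\theta)$ by $v(\theta^\circ)$ changes this by at most $O(1/\tau)\|u(\theta)-u(\theta^\circ)\|$. Let $f$ be the real part of the degree-$b$ Taylor polynomial of $\Psi_i(v(\theta^\circ),\cdot)$ about $\bar\theta_F$. It involves only coordinates before $i$. By Cauchy's estimate, the term of degree $j$ is at most $2\cdot2^{-j}$ on the half polydisc, so the remainder is at most $2^{1-b}$.

For (ii), $u$ is an $O(1/\tau)$-Lipschitz function of $v\in[-1,1]^r$ on the cell. Cut $[-1,1]^r$ into cubes whose side is a small constant times $\tau\sigma$, and take their preimages. ∎

The second lemma is the scenario argument of Calafiore and Campi [23], applied to (8).

**Lemma 2.** *The probability that $\theta^*\in R_k$ but lies in an unoccupied cell, or outside a band of its cell, is at most $D\ell^{-D}(b+1)^D/(n'+1)$.*

*Proof.* Given the earlier rungs and $\theta^*\in R_k$, the source and the $n'$ training points are exchangeable by (P). Solve (8) with all $n'+1$ points, for one cell and one coordinate. The unknown $(f,a)$ has at most $(b+1)^D$ components, and each point imposes a convex constraint on it.

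The pairs $(f,a)$ that are strictly better than the solution, first in $a$ and then in coefficient norm, form a non-empty convex set. It is disjoint from the intersection of the constraints. By Helly's theorem, a non-empty set of at most $(b+1)^D$ points already excludes it. Removing any other point leaves the cell occupied and the unique solution unchanged, so the removed point lies in the band fitted without it.

Over all cells and coordinates, at most $D\ell^{-D}(b+1)^D$ points fail this leave-one-out test. Exchangeability gives the result. ∎

*Proof of Theorem 3.* Choose

$$
\epsilon=\frac{\delta}{4K(n+1)},\quad\eta=\frac\epsilon6,\quad\tau=\Big(\frac\eta C\Big)^{1/\alpha},\quad\frac1\ell=\Big\lceil\frac C{\tau^2}\Big\rceil,\quad n'=\Big\lceil\frac{D(b+1)^D}{\eta\,\ell^D}\Big\rceil.
$$

Let $\sigma_k=1/(\rho\sqrt{\beta_k})$ and $u^*=u(\theta^*)$. For $k\ge1$,

$$
x_k\equiv\frac{Y_k}{\rho\beta_k}=u^*+\sigma_k\xi_k,
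$$

where $\xi_k$ is standard normal and independent of $\theta^*$. Our choice of $K$ gives $1/\rho\le\sigma_k\le\sqrt2$ and $\sigma_1\ge1$.

Fix a rung $k$ and put $\sigma=\sigma_{k+1}$. We exclude six events, each of probability at most $\eta$ jointly with $\theta^*\in R_k$. The first is that the cell of $\theta^*$ is not regular. The second is the event of Lemma 2.

*Spread of the training waveforms.* The maps in (A) are locally Lipschitz. There is therefore a set $\mathcal V$ of $O(\rho^D)$ vectors such that $u(\theta)$ is within $1/\rho$ of $\mathcal V$ for almost every source. Put

$$
z^2=2\ln\frac{2(n'+1)|\mathcal V|}{\eta},\qquad t=3(1+2z).
$$

For $k\ge1$, let $\hat u$ be the point of $\mathcal V$ nearest to $x_k$, and let $\lambda=\|\hat u-u^*\|$. Except with probability $2|\mathcal V|e^{-z^2/2}=\eta/(n'+1)$, every $\tilde u\in\mathcal V$ satisfies $|\langle\xi_k,\tilde u-u^*\rangle|\le z\|\tilde u-u^*\|$. Comparing $\hat u$ with a point of $\mathcal V$ within $\sigma_k$ of $u^*$ then gives

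$$
\lambda^2-2z\sigma_k\lambda\le(1+2z)\sigma_k^2,\qquad\text{so}\qquad\lambda\le(1+2z)\sigma_k.
$$

The vector $\hat u$ depends only on $Y_k$. By exchangeability, each training waveform obeys the same bound with the same exceptional probability. Since $\sigma_k=\sqrt2\sigma$, outside a third event every training waveform is within $t\sigma$ of $u^*$. For $k=0$ this holds automatically, because $t\sigma\ge2$.

*Lower bound on the proposal.* Apply Lemma 1(i) with $\theta^\circ=\theta^*$. Since $2^{-b}\le1/\rho\le\sigma$, we get $a_i\le3Ct\sigma/\tau$ for $i\in I$. For the other coordinates $2a_i\le1$. Equation (9) gives

$$
q_k(\theta^*)\ge\frac{\ell^D}2\Big(\frac{\tau}{6Ct\sigma}\Big)^r. \tag{18}
$$

*Upper bound on the posterior.* Cut every regular cell as in Lemma 1(ii). The pieces with prior mass below $\eta\ell^D(\tau\sigma/C)^r$, where $r$ belongs to their cell, have total mass at most $\eta$. The fourth event is that the piece $S$ containing $\theta^*$ is one of them. On $S$,

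$$
\ln\frac{L_{k+1}(\theta)}{L_{k+1}(\theta^*)}=\frac{\langle\xi_{k+1},u-u^*\rangle}\sigma-\frac{\|u-u^*\|^2}{2\sigma^2}\ge\frac{\langle\xi_{k+1},u-u^*\rangle}\sigma-\frac12.
$$

Let $X$ be the prior average of $\langle\xi_{k+1},u-u^*\rangle/\sigma$ over $S$. Given $\theta^*$, it is a centred Gaussian of variance at most one. By Markov's inequality, $e^{-X}\le e^{1/2}/\eta$ outside a fifth event. Jensen's inequality gives

$$
\int\pi L_{k+1}\,\mathrm d\theta\ge L_{k+1}(\theta^*)\,\pi(S)\,e^{X-1/2},
$$

and so

$$
p_{k+1}(\theta^*)\le\frac{e\,\pi_{\max}}{\eta^2\ell^D}\Big(\frac C{\tau\sigma}\Big)^r. \tag{19}
$$

*The mismatch.* The sixth event is $p_{k+1}(R_k)<\eta$. By (P), it occurs together with $\theta^*\in R_k$ with probability at most $\eta$. Outside the six events, the powers of $\sigma$ in (18) and (19) cancel:

$$
\omega_k=\frac{p_{k+1}(\theta^*)}{p_{k+1}(R_k)\,q_k(\theta^*)}\le\frac{2e\,\pi_{\max}}{\eta^3\ell^{2D}}\Big(\frac{6C^2t}{\tau^2}\Big)^D\equiv A. \tag{20}
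$$

This proves (14), and we take $J$ as in Theorem 2.

Each of $K$, $n$, $b$, $1/\eta$, $1/\tau$, $1/\ell$ and $n'$ is bounded by a fixed power of $\Lambda$, and $t^2=O(\ln\rho+\ln\Lambda)$. So $A$ and $J$ are also bounded by powers of $\Lambda$. Theorem 2 gives $\mathbb P(\mathcal E)\ge1-2\delta$. By Markov's inequality, $N_L\mathbf 1_{\mathcal E}$ exceeds $1/\delta$ times the right side of (15) with probability at most $\delta$.

Each likelihood call evaluates at most $KD\ell^{-D}$ polynomials with at most $(b+1)^D$ terms. There are at most $KD\ell^{-D}$ fits. Each is a linear programme followed by a least-norm problem, with at most $(b+1)^D$ unknowns and $2n'$ constraints. Taking $c$ large enough completes the proof. ∎

The proof never requires the parameters to be identifiable. It covers, for example, a dominant-mode signal in two detectors, where seven extrinsic parameters enter through only six numbers.

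Suppose now that $u$ is only known to be analytic outside a closed set of measure zero. This is the natural hypothesis for precessing models obtained by integrating analytic equations of motion. Choose a compact set $\Theta_0$ in the interior of $\Theta$ that avoids the exceptional set and has $\pi(\Theta_0)\ge1-\delta$. Assumption (A) holds for the prior conditioned on $\Theta_0$. Run the sampler with that prior and multiply $\hat Z$ by $\pi(\Theta_0)$. The source is lost with probability at most $2\delta$, so $\mathbb E\Delta\le2\delta$ for the original posterior. At fixed $\delta$, the cost is polylogarithmic in $\rho$ with probability at least $1-4\delta$.

## VII. Conclusions and future goals

We have described a sampler whose mean error, in the joint posterior and in the evidence, is bounded before the run by three chosen integers. It proves the calibration that Ref. [1] tested on one-dimensional marginals, and extends it to the whole posterior. Its evidence error includes the contribution of missed modes, without the assumption on the missed region made in Ref. [8]. For piecewise analytic waveforms, its cost grows more slowly than any power of the SNR.

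There are three limitations. First, the guarantee is an average over the assumed source and noise models. It does not cover glitches or waveform systematics, and it weakens for events that are rare under the prior. Second, the exponent $c$ is large and grows with the dimension, unlike the exponent in Ref. [9]. Theorem 3 is therefore a scaling result, and we do not expect the band proposal to be practical in fifteen dimensions. Third, the method has not been implemented, and we make no claim that it is faster than existing codes at current SNRs.

The next step is to use trained flows in step 1. Theorem 1 applies to them unchanged, and Theorem 2 reduces the question of their cost to the upper tail of the mismatch $\omega_k$.
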